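\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}

\title{Mirrors and toric degenerations of Fano quiver flag zero loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
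Mirror symmetry proposes to classify Fano varieties by means of Laurent polynomials, and these polynomials are usually found from toric degenerations. In this way Kalashnikov obtained candidate mirrors for 99 of her 141 four dimensional Fano quiver flag zero loci, matching 20 terms of each period. We prove that all 141 have Laurent polynomial mirrors, with periods that agree to all orders. This follows from an existence theorem in arbitrary dimension, which requires neither a $Y$-shaped quiver nor a convex partition, and which is proved by constructing a monotone Lagrangian torus. We also show that Fano quiver flag zero loci need not have toric degenerations. The counterexample is a general zero locus of Picard rank two in a product of two Grassmannians.
\end{abstract}

\maketitle

\section{Introduction}

Smooth Fano varieties of a given dimension fall into finitely many deformation families. Listing these families is a basic problem, and it is open from dimension four onwards. Most known Fano fourfolds were found by searching among zero loci of vector bundles on GIT quotients. One such search, due to Kalashnikov \cite{K1}, concerns \emph{quiver flag zero loci}: zero loci of general sections of bundles built from the tautological bundles on a quiver flag variety. It produced 141 new Fano fourfolds.

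Mirror symmetry is expected to organize such lists. This raises two questions, both left open by \cite{K2}. Do these fourfolds all have Laurent polynomial mirrors? Does every Fano quiver flag zero locus have a toric degeneration, from which a mirror might be read off? We show that the first answer is yes and the second is no. The next paragraphs give the context and the precise statements.

\subsection*{The mirror symmetry conjecture}
A Laurent polynomial is \emph{mirror} to a Fano variety if its classical period is the regularized quantum period of the variety. The classification program of \cite{CCGGK} rests on the following expectation; see also \cite{Prz,Ton}.

\begin{conj}
Every smooth Fano variety has a Laurent polynomial mirror.
\end{conj}

This is known for threefolds \cite{CCGK,Prz}, for toric complete intersections with a convex partition \cite{CKP,DH}, and for complete intersections in Grassmannians \cite{PS}. For zero loci of bundles of higher rank, the closest earlier work is \cite{K2}. There, a toric degeneration of $Y$-shaped quiver flag varieties leads to candidate mirrors for 99 of the 141 fourfolds, each checked to 20 terms. For the other 42 the construction breaks down, because there is no convex partition or because the class group of the degeneration is too small.

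\begin{thm}\label{thm:four}
Let $M_Q$ be a quiver flag variety of dimension at most eight. Let $E$ be a direct sum of tensor products of nef line bundles and Schur powers of the tautological bundles, such that $-K_{M_Q}-\det E$ is ample. If a general zero locus $X$ of $E$ is a fourfold, then $X$ contains a monotone Lagrangian torus and has a Laurent polynomial mirror with integer coefficients.
\end{thm}

The hypotheses are those of the search in \cite{K1}, so the theorem covers every fourfold found there. We deduce it from Theorem \ref{thm:main}, in which dimension and codimension are unrestricted.

\subsection*{Mirror symmetry and toric degenerations}
A mirror $f$ of $X$ is expected to come with a degeneration of $X$ to the toric Fano variety of the Newton polytope of $f$. The method of \cite{K2} is based on this expectation, and the conjectures of \cite{CKPT} are formulated for varieties that admit such a degeneration. Quiver flag zero loci do not all have this property.

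\begin{thm}\label{thm:no}
For $n\geq 31$, the zero locus of a general section of $\Sym^5W_1\otimes W_2$ on $\Gr(n,2)\times\Gr(7,2)$ is a smooth Fano variety of dimension $2n-6$ and Picard rank two. No smooth Fano variety in its deformation family has a $\QQ$-Gorenstein degeneration to a normal toric Fano variety.
\end{thm}

The ambient space here is a $Y$-shaped quiver flag variety, so the obstruction comes from the bundle. We show that a toric degeneration forces the Hilbert function of every effective line bundle to count lattice points in a polytope. On our example, one line bundle has the invariants of the binary quintic as its section ring, and these violate Ehrhart reciprocity. This use of reciprocity is borrowed from the work of Kahle and Micha{\l}ek on plethysm \cite{KM}.

\subsection*{Finding Laurent polynomial mirrors}
Tonkonog \cite{Ton} proved that the disc potential of a monotone Lagrangian torus is a mirror. Lagrangian tori have been obtained from toric degenerations in \cite{NNU,HK}, and from valuations in \cite{Kav}. Our construction is related to the latter, and needs only local information. We look for a region of $X$ that resembles a neighbourhood of the unit torus in $(\CC^*)^n$, on which the coordinates and their inverses are approximated by regular functions on the complement of an anticanonical divisor.

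To find it, we use the diagonal term order behind the Gelfand--Cetlin degeneration \cite{MS,K2}. Each summand of the bundle is assigned some diagonals of the coordinate matrices, as many as its first Chern class prescribes. We then write down a section whose leading terms use each variable on these diagonals once. The Fano condition says precisely that there are enough diagonals.

The mirrors are obtained as disc potentials, and we do not compute them. In particular we do not show that they are rigid maximally mutable, or that they are the polynomials tabulated in \cite{K2}. Theorem \ref{thm:no} rules out toric degenerations, and leaves open whether some Laurent polynomial has the period of that variety.

\subsection*{Plan of the paper}
Section \ref{sec:def} recalls periods and quiver flag varieties, and gives a criterion for the existence of a mirror. Section \ref{sec:diag} introduces diagonals and constructs the special sections. Section \ref{sec:mirrors} proves the existence theorem and applies it to fourfolds. Section \ref{sec:no}, which is independent of the previous two, proves Theorem \ref{thm:no}.

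\section{Mirror symmetry for Fano varieties}\label{sec:def}

\subsection{The quantum period and the classical period}
We work over $\CC$. The \emph{regularized quantum period} of a smooth Fano variety $X$ is
\[
\tilde G_X(t)=1+\sum_{d\geq2}\ \sum_{-K_X\cdot\beta=d} d!\,\langle\tau_{d-2}(\mathrm{pt})\rangle_{1,\beta}\;t^d,
\]
where the brackets are genus zero descendant invariants. It is deformation invariant. The \emph{classical period} $\pi_f(t)$ of a Laurent polynomial $f$ is the series whose $d$th coefficient is the constant term of $f^d$. We call $f$ a \emph{mirror} of $X$ if $\pi_f=\tilde G_X$.

\subsection{Monotone Lagrangian tori}
Give $X$ a K\"ahler form in a positive multiple of $c_1(X)$. Up to scale and symplectomorphism, this depends only on the deformation family, by Moser's theorem. A Lagrangian $\Lambda$ is \emph{monotone} if area and Maslov index are positively proportional on $H_2(X,\Lambda)$. For a monotone torus, the signed count of Maslov index two discs is a Laurent polynomial with integer coefficients in $\dim X$ variables, the \emph{disc potential}.

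\begin{thm}[Tonkonog {\cite[Theorem 1.1 and \S1.5]{Ton}}]\label{thm:ton}
The disc potential of a monotone Lagrangian torus in $X$ is a mirror of $X$.
\end{thm}

Let $\mathcal B=\{y\in(\CC^*)^n: 1/2<|y_i|<2\}$ and $d\log y=\bigwedge_i dy_i/y_i$.

\begin{prop}\label{prop:crit}
There is $\epsilon_n>0$ with the following property. Let $X$ be a smooth Fano $n$-fold, and $\Omega$ a rational $n$-form with divisor $-D$, where $D$ is effective. Suppose there are a holomorphic open embedding $\mathcal B\subset X\setminus D$ and regular functions $f_{\pm1},\dots,f_{\pm n}$ on $X\setminus D$ such that, on $\mathcal B$,
\[
|\Omega/d\log y-1|<\epsilon_n,\qquad |f_{\pm i}-y_i^{\pm1}|<\epsilon_n .
\]
Then $X$ contains a monotone Lagrangian torus.
\end{prop}

\begin{proof}
Choose $k$ such that $kD$ is very ample and all $f_{\pm i}$ lie in $H^0(X,kD)$. Let $g_j$ be a basis of this space. For $\tau>0$ put
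\[
\psi=\log\Big(1+\sum|f_{\pm i}|^2+\tau\sum|g_j|^2\Big),\qquad
\psi_0=\log\Big(1+\sum_i\big(|y_i|^2+|y_i|^{-2}\big)\Big).
\]
Then $dd^c\psi$ extends to a K\"ahler form on $X$ in the class $kc_1(X)$, and $\psi_0$ is strictly plurisubharmonic. If $\epsilon_n$ and $\tau$ are small, the Cauchy estimates make $\psi-\psi_0$ small in $C^2$ on a fixed neighbourhood of the unit torus $\Lambda$. Using a fixed cut-off function, we may therefore change $\psi$ so that it equals $\psi_0$ near $\Lambda$, while $\omega=dd^c\psi$ remains K\"ahler.

The function $\psi_0$ attains its minimum along $\Lambda$, so $d^c\psi$ vanishes there and $\Lambda$ is Lagrangian. By the Poincar\'e--Lelong formula, a class $u\in H_2(X,\Lambda)$ has area $k\,(u\cdot D)$. The form $\Omega$ trivializes $K_X$ away from $D$, and its phase on $\Lambda$ is nearly constant. Hence $u$ has Maslov index $2\,(u\cdot D)$.
\end{proof}

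\subsection{Quiver flag varieties}
We write $\Gr(n,r)$ for the Grassmannian of $r$-dimensional quotients of $\CC^n$. Let $Q$ be an acyclic quiver with vertices $0,\dots,\rho$, unique source $0$, and arrows $i\to j$ only for $i<j$. Fix dimensions $r_j$, with $r_0=1$. By \cite{Craw}, the quiver flag variety $M_Q$ is the top of a tower of Grassmann bundles. At step $j$ one takes the rank $r_j$ quotients $W_j$ of $\bigoplus_{i\to j}W_i$, where $W_0=\cO$. As usual, we assume that the rank $s_j$ of this sum exceeds $r_j$.

It is convenient to normalize the tautological bundles. Let $d(j)$ be the last vertex of dimension one, other than $j$, which lies on every path from $0$ to $j$. Put
\[
U_j=W_j\otimes W_{d(j)}^*,\qquad H_j=\det U_j .
\]
Then step $j$ of the tower consists of the rank $r_j$ quotients $U_j$ of
\[
F_j=\bigoplus_{i\to j}W_i\otimes W_{d(j)}^* .
\]
If $i=d(j)$, the corresponding summand is trivial. Otherwise $d(j)=d^k(i)$ for some $k\geq1$, and the summand is $U_i\otimes U_{d(i)}\otimes\dots\otimes U_{d^{k-1}(i)}$. The $H_j$ form a basis of $\Pic M_Q$, and
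\begin{equation}\label{eq:K}
-K_{M_Q}=\sum_j\big(s_jH_j-r_j\det F_j\big).
\end{equation}
In this basis, the description of the nef cone in \cite[Theorem 5.12]{K1} says that it is spanned by the $H_j$. From now on, $L$ denotes a nef line bundle, possibly trivial.

\begin{mydef}\label{def:adm}
An arrow $i\to j$ is \emph{twisted} if $r_i,r_j\geq2$ and $d(i)\neq d(j)$. A pair $(Q,E)$ is \emph{admissible} if $Q$ has no twisted arrows and $E$ is a direct sum of bundles of the following forms:
\begin{enumerate}
\item[(a)] $L$, \ $U_i\otimes L$, \ or $\wedge^{r_i-1}U_i\otimes L$;
\item[(b)] $U_i\otimes U_j$ \ or $\wedge^2U_i$;
\item[(c)] $\Sym^2U_i\otimes L$ \ or $U_i\otimes U_j\otimes L$, where $r_i=r_j=2$.
\end{enumerate}
\end{mydef}

A quiver whose nef cone is the positive orthant has $d(j)=0$ for all $j$, and so has no twisted arrows. This includes all $Y$-shaped quivers \cite{K2}.

For a globally generated bundle on a smooth projective variety, the universal zero locus is a vector bundle over that variety, hence irreducible. So all connected components of all transverse zero loci are deformation equivalent. By a \emph{general zero locus} we mean any such component.

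\section{Diagonals and special sections}\label{sec:diag}

Throughout this section $(Q,E)$ is admissible and
\[
-K_{M_Q}-\det E=\sum_j\iota_jH_j,\qquad \iota_j\geq1 .
\]

\subsection{Coordinates}
We first move the problem to a product $P=\prod_j\Gr(n_j,r_j)$, by a variant of the embedding in \cite{K1}. We write $U_j$ also for the tautological quotient bundle of the $j$th factor. Once the first $j-1$ factors are defined, each summand $G$ of $F_j$ is a globally generated bundle on their product. Let $\ell$ be its rank, fix an integer $m\geq h^0(G)+\ell+r_j$, and let $n_j$ be the sum of the numbers $\ell+m$ over these summands.

Choose surjections $\cO^{\ell+m}\to G$, with kernels $K_G$. Step $j$ of the tower is cut out transversally by the maps $K_G\to U_j$. So, whichever surjections we choose, a general zero locus of $E$ on $M_Q$ is deformation equivalent to a general zero locus on $P$ of the globally generated bundle
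\[
\cE=E\oplus\bigoplus_j\bigoplus_{G\subset F_j}K_G^*\otimes U_j .
\]
By adjunction, $c_1(\cE)=\sum_j(n_j-\iota_j)H_j$.

Let $\Aff^N\subset P$ be the big cell. On it, the first $r_j$ tautological sections of $U_j$ form a frame $e_1,\dots,e_{r_j}$. The others are the columns of a matrix of coordinates $x^j$, of size $r_j\times(n_j-r_j)$. The complement of the cell is the union of the divisors $p_j=0$, where $p_j=e_1\wedge\dots\wedge e_{r_j}$.

We take the first $\ell$ generators of $G$ to be the induced frame, and call the others $g_\alpha$, with components $g_{l\alpha}$. Then $K_G^*$ has a frame of global sections indexed by $\alpha$. For any global sections $u^\alpha$ and $u_l$ of $U_j$, there is a global section of $K_G^*\otimes U_j$ whose components in this frame are
\begin{equation}\label{eq:arrow}
s_\alpha=u^\alpha+\sum_{l=1}^{\ell}g_{l\alpha}u_l .
\end{equation}
Altogether, $\cE$ is framed on $\Aff^N$ by global sections.

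\subsection{Diagonals}
Let $R$ be a parameter, which will later be a large real number, and let $\KK=\CC(R^{1/2})$. The $g_\alpha$ and all other sections may have coefficients in $\KK$. Fix a factor $\Gr(n,r)$ of $P$, and drop its index. Put
\[
x_{ak}=R^{ak}\xi_{ak}\qquad(1\leq a\leq r,\ 1\leq k\leq n-r),
\]
and set $\xi_{ak}=1$ for all other integers $k$. For every $k\in\ZZ$,
\[
v_k=\sum_a R^{ak}\xi_{ak}\,e_a
\]
is a global section of $U$, since it is either a column of $x$ or a constant vector.

\begin{mydef}
The \emph{diagonal} $d$ is the set of variables of the form $\xi_{a,a+d}$, for $1-r\leq d\leq n-r-1$. For polynomials $f$ and $g$ in the $\xi$, with $g$ independent of $R$, we write $f\doteq g$ if $f=\pm R^c\big(g+O(R^{-1/2})\big)$ for some $c$.
\end{mydef}

There are $n-1$ diagonals, and they partition the variables. By the rearrangement inequality, the section $\Delta_d=v_{1+d}\wedge\dots\wedge v_{r+d}$ of $H$ satisfies
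\[
\Delta_d\doteq\prod_a\xi_{a,a+d}.
\]
Suppose that $L=\sum l_jH_j$ and that we are given $l_j$ diagonals from each factor. The product of the corresponding $\Delta_d$, rescaled by a power of $R$, is a section $z=\zeta+O(R^{-1})$ of $L$. Here $\zeta$ is the product of the variables on those diagonals. Below, $z_1,z_2,\dots$ denote such sections, built from disjoint sets of diagonals, and $\zeta_1,\zeta_2,\dots$ denote their leading monomials.

To a summand of $\cE$ with first Chern class $\sum c_jH_j$ we assign $c_j$ consecutive diagonals from the $j$th factor, called its \emph{block}. Because $\iota_j\geq1$, the blocks can be chosen disjoint. This leaves $\iota_j-1$ \emph{unused} diagonals in the $j$th factor.

Within a block, each tensor factor $U$ receives a run of consecutive diagonals, and the rest go to the $z_k$. Replacing $v_k$ by $v_{k+d}$ only multiplies the $a$th component by $R^{ad}$, and this can be absorbed into the frame. So we may number each run from any starting point we like.

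\begin{eg}
For $U\otimes U'$ with both ranks equal to two, take
\[
s=R^{-2}v_2\otimes v_2'+R^{-9/2}v_3\otimes v_3'+R^{-8}v_4\otimes v_4' .
\]
Then
\[
s_{11}\doteq\xi_{12}\xi'_{12},\quad s_{12}\doteq\xi_{13}\xi'_{23},\quad s_{21}\doteq\xi_{23}\xi'_{13},\quad s_{22}\doteq\xi_{24}\xi'_{24}.
\]
Each variable on diagonals $1$ and $2$ of the two matrices appears once.
\end{eg}

\begin{lem}\label{lem:mono}
Consider a summand of $\cE$ of type \textup{(a)} or \textup{(b)}, or of the form $K_G^*\otimes U_j$ with suitably chosen $g_\alpha$. It has a section whose components $s_e$ satisfy $s_e\doteq m_e$, where the $m_e$ are monomials whose product is the product of the variables in the block.
\end{lem}

\begin{proof}
For an integer $b$, the function $k\mapsto bk-k^2/2$ on $\ZZ$ is largest at $k=b$, and is smaller by at least $1/2$ elsewhere. We use this in each case. Sums with no stated range run over a sufficiently large finite interval.

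\emph{The bundle $L$.} Take $s=z$.

\emph{The bundle $U\otimes L$.} Here $c_1=H+rL$. Take $s=\sum_{k=1}^rR^{-k^2/2}z_kv_k$. Then $s_a\doteq\zeta_a\xi_{aa}$.

\emph{The bundle $\wedge^{r-1}U\otimes L$.} Here $c_1=(r-1)H+rL$. Take
\[
s=\sum_{k=1}^rR^{k\binom{r+1}{2}-k^2/2}\,z_k\;v_{1-k}\wedge\dots\wedge v_{r-1-k}.
\]
In the component that omits $e_a$, the $k$th term has order $ak-k^2/2$, up to a function of $a$. Hence
\[
s_a\doteq\zeta_a\prod_{l<a}\xi_{l,l-a}\prod_{l>a}\xi_{l,l-a-1}.
\]
In row $l$, the indices $a>l$ use diagonals $-r,\dots,-l-1$, and the indices $a<l$ use diagonals $-l,\dots,-2$.

\emph{The bundle $U\otimes U'$.} Here $c_1=r'H+rH'$. Take $s=\sum_kR^{-k^2/2}v_k\otimes v_k'$. Then $s_{ab}\doteq\xi_{a,a+b}\,\xi'_{b,a+b}$. This uses diagonals $1,\dots,r'$ of $U$ and diagonals $1,\dots,r$ of $U'$.

\emph{The bundle $\wedge^2U$.} Here $c_1=(r-1)H$. Take $s=\sum_kR^{-k^2/2}v_{k-1}\wedge v_k$. For $a<b$ we get $s_{ab}\doteq\xi_{a,a+b-1}\,\xi_{b,a+b}$. In each row this uses each of the diagonals $1,\dots,r-1$ once.

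\emph{The bundle $K_G^*\otimes U'$, where $U'=U_j$ has rank $r'$.} Write $G=U\otimes L$, so that
\[
c_1=mH'+r'H+\ell r'L .
\]
If $G$ is trivial, we take $U=\cO$, with all its $\xi$ equal to $1$. As there are no twisted arrows, either $L$ is trivial, or $\ell=1$, or $r'=1$.

Let $\alpha$ run from $1-r'$ to $m-r'$. For $\alpha\leq\ell-1$ put $g_\alpha=z_\alpha v_\alpha$, where $z_\alpha=1$ if $L$ is trivial. If $L$ is not trivial, there are $\ell+r'-1=\ell r'$ such indices, as required. Let the remaining $g_\alpha$ be $R^{-C}$ times a spanning set of $H^0(G)$, with $C\gg0$. By \eqref{eq:arrow} there is a section with
\[
s_\alpha=\sum_{l=1}^{\ell}R^{-l^2/2}g_{l\alpha}v_l'+\sum_{l\notin[1,\ell]}R^{l\alpha-l^2/2}v_l' .
\]
In the $b$th component the term $l=\alpha+b$ dominates. So
\[
s_{\alpha b}\doteq
\begin{cases}
\zeta_\alpha\,\xi_{\alpha+b,\alpha}\,\xi'_{b,\alpha+b}&\text{if }1\leq\alpha+b\leq\ell,\\
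\xi'_{b,\alpha+b}&\text{otherwise.}
\end{cases}
\]
This uses the $m$ diagonals $\alpha$ of $U'$ and the diagonals $-r',\dots,-1$ of $U$. If $L$ is not trivial, each $\zeta_\alpha$ occurs exactly once.
\end{proof}

\subsection{Twisted bundles on factors of rank two}\label{sec:two}
For type (c) the leading terms are not monomials, and we need a change of variables. Write $a_k=\xi_{1k}$ and $b_k=\xi_{2k}$. After rescaling the frame and the sections $v_k$, we may assume that $v_k=a_ke_1+R^{k-2}b_ke_2$.

For $\Sym^2U\otimes L$ we have $c_1=3H+3L$. The block consists of the three diagonals $\{a_1,b_2\}$, $\{a_2,b_3\}$, $\{a_3,b_4\}$, together with those of $\zeta_1,\zeta_2,\zeta_3$. Put
\begin{gather*}
s=z_1v_1v_3+z_2v_2v_3+R^{-1}z_3v_2v_4,\\
A=\zeta_1a_1+\zeta_2a_2,\qquad B=\zeta_2b_3+\zeta_3b_4 .
\end{gather*}
Expanding gives
\begin{equation}\label{eq:sym}
s_{11}\doteq a_3A,\qquad s_{12}\doteq b_3A+\zeta_3a_2b_4,\qquad s_{22}\doteq b_2B .
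\end{equation}
The first and last diagonals are nonempty, so $a_2$ and $b_3$ are true variables, not constants. We replace them by $A$ and $B$.

For $U\otimes U'\otimes L$ we have $c_1=2H+2H'+4L$. The block consists of the diagonals $\{a_1,b_2\}$, $\{a_2,b_3\}$, their primed versions, and those of $\zeta_1,\dots,\zeta_4$. Put
\begin{gather*}
s=z_1v_2\otimes v_2'+z_2v_2\otimes v_1'+z_3v_1\otimes v_2'+R^{-3/2}z_4v_3\otimes v_3',\\
A=\zeta_1a_2'+\zeta_2a_1',\qquad B=\zeta_1a_2+\zeta_3a_1 .
\end{gather*}
Then
\begin{equation}\label{eq:ten}
s_{11}\doteq a_2A+\zeta_3a_1a_2',\quad s_{21}\doteq b_2A,\quad s_{12}\doteq b_2'B,\quad s_{22}\doteq\zeta_4b_3b_3' .
\end{equation}
Again $a_2'$ and $a_2$ are true variables, and we replace them by $A$ and $B$.

Each replacement is birational and involves only its own block. Making all of them gives new coordinates $\eta_1,\dots,\eta_N$, which are polynomials in $x$.

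\section{Mirrors of quiver flag zero loci}\label{sec:mirrors}

\subsection{The construction}

\begin{thm}\label{thm:main}
Let $(Q,E)$ be admissible, with $-K_{M_Q}-\det E$ ample. Suppose that a general zero locus $X$ of $E$ is nonempty, of dimension $n\geq1$. Then $X$ contains a monotone Lagrangian torus, and has a Laurent polynomial mirror with integer coefficients.
\end{thm}

Let $s=(s_1,\dots,s_c)$ be the section of $\cE$ assembled from \S\ref{sec:diag}, where $c=N-n$. Since $X$ is nonempty, a general section $\sigma$ of $\cE$ has a transverse zero in $\Aff^N$, so its components are algebraically independent over $\KK$. This is a Zariski open condition. Replacing $s$ by $s+R^{-C}\sigma$ with $C\gg0$, we may assume that it holds for $s$. This does not affect the leading terms.

Choose real numbers $w_1,\dots,w_N$ such that $1,w_1,\dots,w_N$ are linearly independent over $\QQ$. Take $w_i$ very close to $-1/4$ if $\eta_i$ is one of the new coordinates $A,B$, and very close to $0$ otherwise. Substitute
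\[
\eta_i=R^{w_i}y_i .
\]
Distinct monomials in $R^{1/2}$ and $\eta$ now grow at distinct rates. So every nonzero $f\in\KK(x)$, multiplied by a suitable power of $R$, converges as $R\to\infty$ to a nonzero multiple of a monomial $y^{\mu(f)}$. The convergence is uniform on compact subsets of $(\CC^*)^N$. The growth rate defines a valuation on $\KK(x)$, and
\[
\mu:\KK(x)^*\to\ZZ^N
\]
identifies its value group, modulo that of $\KK$, with $\ZZ^N$.

Let $\Delta$ be the product of the $\Delta_d$ over the unused diagonals, and put $\Pi=\Delta\prod_es_e$. We write $dx$ and $ds$ for the wedge products of the differentials of all the $x$ and of all the $s_e$.

\begin{lem}\label{lem:mu}
\begin{enumerate}
\item We have $dx=u\,\Pi\;d\log\eta$, where $\mu(u)=0$.
\item For each $i$ there is $g_i\in\KK[x]$ with $\mu(\eta_ig_i)=\mu(\Pi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $\xi$ grows like $R$ to a power close to $0$, and each $A$ or $B$ like $R$ to a power close to $-1/4$. The terms $O(R^{-1/2})$ are therefore negligible, and all the relations $f\doteq g$ of \S\ref{sec:diag} give $\mu(f)=\mu(g)$.

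We check the two claims one block at a time. For an unused diagonal, and for the blocks of Lemma \ref{lem:mono}, the contribution to $\Pi$ has the same $\mu$ as the product of the variables. Both claims follow for these.

In the remaining blocks, $A$ and $B$ are smaller than the two monomials of which each is the sum. So these two monomials have the same $\mu$. In case \eqref{eq:sym},
\[
\mu(s_{12})=\mu(\zeta_3a_2b_4)=\mu(\zeta_2a_2b_3)=\mu(\zeta_1a_1b_3),
\]
and the contribution to $\Pi$ has the same $\mu$ as $a_3b_2AB\,s_{12}$. Every coordinate of the block divides one of the three resulting monomials, which gives (2). The contribution of the block to $dx/d\log\eta$ is, up to a factor in $\KK$,
\[
a_1a_3b_2b_4\,\zeta_1\zeta_2\zeta_3\,AB/\zeta_2^2 .
\]
Since $\mu(\zeta_1a_1)=\mu(\zeta_2a_2)$, this has the same $\mu$ as $a_3b_2AB\cdot\zeta_3a_2b_4$, which gives (1).

In case \eqref{eq:ten},
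\[
\mu(s_{11})=\mu(\zeta_3a_1a_2')=\mu(\zeta_1a_2a_2')=\mu(\zeta_2a_2a_1'),
\]
and the contribution to $\Pi$ has the same $\mu$ as $b_2b_2'b_3b_3'\zeta_4AB\,s_{11}$. This gives (2). The contribution to $dx/d\log\eta$ is
\[
a_1a_1'b_2b_2'b_3b_3'\,\zeta_1\zeta_2\zeta_3\zeta_4\,AB/\zeta_1^2 ,
\]
and (1) follows from $\mu(\zeta_2a_1')=\mu(\zeta_1a_2')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We verify the hypotheses of Proposition \ref{prop:crit}.

\emph{Step 1: the embedding of $\mathcal B$.} Let $F=\KK(s_1,\dots,s_c)$. Abhyankar's inequality says that, in an extension of valued fields, the rational rank of the value group increases by at most the transcendence degree. Applying it to $F/\KK$ and to $\KK(x)/F$ shows that $\mu(F^*)$ has rank exactly $c$. After a monomial change of coordinates we may write
\[
y=(y',y'')\in(\CC^*)^n\times(\CC^*)^c,\qquad \mu(F^*)\subset\{0\}\times\ZZ^c .
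\]

Choose $h_1,\dots,h_c\in F^*$ with linearly independent $\mu(h_i)$. After rescaling, $h=(h_1,\dots,h_c)$ converges to a monomial map of $y''$ which is a local isomorphism. By the implicit function theorem, for large $R$ the level set of $h$ through $y=(1,\dots,1)$ contains the graph $\Gamma_R$ of a holomorphic map $y''=\gamma_R(y')$. This map is defined on a neighbourhood of $\overline{\mathcal B}$, and $\gamma_R\to(1,\dots,1)$ uniformly.

We have $dh_1\wedge\dots\wedge dh_c=J\,ds$ with $J\in F^*$. For large $R$, the function $J$ is finite and nonzero near $\Gamma_R$. So $s$ is a submersion there, with the same local fibres as $h$, and it takes a constant value $s_R$ on $\Gamma_R$. The frame of $\cE$ consists of global sections, so $s-s_R$ is a global section. Its zero locus $X_R$ is transverse along $\Gamma_R$ and contains it as an open subset.

\emph{Step 2: the volume form.} On $X_R$ consider
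\[
\Omega=\frac{dx}{\Delta\;ds}.
\]
On $\Gamma_R$ the functions $s_e$, $h_i$ and $J$ are constant. By Lemma \ref{lem:mu}(1), $\Omega$ is therefore a constant multiple of $u\;d\log\eta/d\log h$. After rescaling, it converges to $d\log y'$.

\emph{Step 3: the functions.} By Lemma \ref{lem:mu}(2),
\[
\mu(g_i/\Delta)\equiv-\mu(\eta_i)\pmod{\{0\}\times\ZZ^c}.
\]
The $\mu(\eta_i)$ form a basis of $\ZZ^N$. Thus every class in $\ZZ^N/(\{0\}\times\ZZ^c)$ is represented by $\mu(f)$ for some $f\in\KK[x,\Delta^{-1}]$. In particular, there are elements $f_{\pm i}$ of this ring whose restrictions to $\Gamma_R$ converge, after rescaling, to $(y_i')^{\pm1}$.

\emph{Step 4: conclusion.} Fix $R$ so large that the estimates of Proposition \ref{prop:crit} hold with $\epsilon_n/2$. Replace $s-s_R$ by a nearby general section of $\cE$. By transversality the graph over $\mathcal B$ persists, and the estimates hold with $\epsilon_n$. Let $X'$ be the component of the new zero locus that contains the graph. It is a smooth Fano variety, deformation equivalent to $X$.

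By adjunction, $dx/ds$ is the restriction of a rational section of $K_P\otimes\det\cE$ which has no zeros or poles on $\Aff^N$. So its divisor is $-\sum_j\iota_j\{p_j=0\}$. The function $\Delta$ has a pole of order $\iota_j-1$ along $p_j=0$, when it is regarded as a quotient of sections of $\sum_j(\iota_j-1)H_j$. Hence the divisor of $\Omega$ on $X'$ is $-D$, where
\[
D=\sum_j\{p_j=0\}+\sum_{d\text{ unused}}\{\Delta_d=0\}.
\]
The $f_{\pm i}$ are regular on $X'\setminus D$. Proposition \ref{prop:crit} now gives a monotone Lagrangian torus, and Theorem \ref{thm:ton} gives the mirror.
\end{proof}

\begin{eg}
Let $E=\Sym^2W_1\otimes W_2$ on $\Gr(4,2)\times\Gr(4,1)$. We may work directly on this product. The zero locus is a fourfold with $-K_X=H_1+H_2$, so all six diagonals belong to the block, and $a_1=b_4=1$. In the limit, $\Gamma_R$ lies in a torus on which $a_3A$, $b_2B$, $\zeta_3a_2$ and $\zeta_1b_3$ are constant. The functions $a_3,b_2,\zeta_3,\zeta_1$ are coordinates on this torus, and their inverses are approximated by the polynomials $A,B,a_2,b_3$.
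\end{eg}

\subsection{Fourfolds}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Each $W_{d(i)}$ is nef. So every summand of $E$ is a nef line bundle tensored with Schur powers of the $U_i$, and it has rank at most four. We may assume that the summands are irreducible. The only such bundle missing from Definition \ref{def:adm} is $\Sym^3U_i\otimes L$ with $r_i=2$. It contributes at least $6H_i$ to $\det E$. By \eqref{eq:K} this forces $s_i\geq7$, and then $\dim M_Q\geq10$. So it does not occur, and Theorem \ref{thm:main} applies unless there is a twisted arrow.

Suppose that $i\to j$ is twisted, and let $h=d(i)$. Then $h\neq0$ and $r_h=1$, and the coefficient of $H_h$ in \eqref{eq:K} is at most $s_h-r_ir_j$. Hence $s_h\geq5$, and the vertices $h,i,j$ contribute at least $4+2+2$ to $\dim M_Q$. Equality must hold. So these are the only vertices besides the source, and $s_h=5$, $s_i=s_j=3$, $r_i=r_j=2$.

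Positivity of the coefficients in \eqref{eq:K} now gives
\[
F_h=\cO^5,\quad F_i=\cO^3,\quad F_j=(U_i\otimes U_h)\oplus\cO,\qquad -K_{M_Q}=H_h+H_i+3H_j .
\]
Thus $E$ has rank four, involves only $U_j$, and has $c_1(E)\leq2H_j$. This forces $E=U_j^{\oplus2}$. The trivial summand of $F_j$ gives a section of $U_j$ that vanishes transversally on $\Gr(5,1)\times\Gr(3,2)$, and there $U_j=U_i\otimes U_h$. So $X$ is deformation equivalent to a general zero locus of $U_i\otimes U_h$ on this product. Theorem \ref{thm:main} applies to that model.
\end{proof}

\section{A quiver flag zero locus with no toric degeneration}\label{sec:no}

\begin{mydef}
A \emph{toric degeneration} of a smooth Fano variety $X$ is a flat projective morphism $\cX\to C$ to a smooth pointed curve $(C,0)$ such that:
\begin{itemize}
\item $-K_\cX$ is $\QQ$-Cartier and relatively ample;
\item the fibre $X_0$ is a normal toric variety;
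\item the other fibres are smooth and deformation equivalent to $X$.
\end{itemize}
\end{mydef}

\subsection{Line bundles and polytopes}

\begin{prop}\label{prop:ehr}
Suppose that $X$ has a toric degeneration, and let $L$ be a line bundle on $X$ with a nonzero section in some positive degree. Then there is a rational polytope $P_L\subset\mathbb R^{\dim X}$ such that, for all $m\geq1$,
\[
h^0(X,mL)=\#\big(mP_L\cap\ZZ^{\dim X}\big).
\]
\end{prop}

The proof uses the familiar method of lifting sections by vanishing; compare \cite{dFH}. We begin with some reductions.

Line bundles extend locally in families of smooth Fano varieties, and $h^0(mL)$ is constant in such families. To see the latter, write $mL=kK+(mL-kK)$ with $mL-kK$ relatively ample, and apply Siu's extension theorem \cite{Pau}. It says that, in a smooth projective family over a disc, sections of $kK+A$ extend from the central fibre whenever $A$ has a smooth semipositive metric.

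After a finite base change we may therefore assume that $C$ is affine, that $X_0$ is a principal divisor, and that there is a Weil divisor $\cL$ on $\cX$, not containing $X_0$, whose restriction to the generic fibre has the Hilbert function of $L$. The total space $\cX$ is normal. It is klt, by inversion of adjunction, and it is smooth along the open torus $T\subset X_0$. As $\Pic T=0$, we may also arrange that $\cL|_T=0$ as a divisor.

Regard $\mathcal R_m=H^0(\cX,m\cL)$ as a space of rational functions, and let $V_m\subset\CC[T]$ be its restriction to $X_0$. Then $\dim V_m=h^0(X,mL)$.

Let $y_i$ be coordinates on $T$, and let $\partial$ be the toric boundary. For a prime divisor $v$ over $X_0$, put
\[
a(v)=1+v(d\log y)\geq0 .
\]
The log discrepancy of $X_0$ at $v$ is $a(v)+v(\partial)$. We write $v(V_p)$ for the minimum of $v$ on $V_p$.

\begin{lem}\label{lem:lift}
Let $m,p\geq1$, with $V_p\neq0$. Suppose that $g\in\CC[T]$ satisfies
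\[
v(g)+a(v)\geq\frac mp\,v(V_p)
\]
for every prime divisor $v$ over $X_0$. Then $g\in V_m$.
\end{lem}

\begin{proof}
Take a log resolution $\pi:\cY\to\cX$ on which $\mathcal R_p$ and the sheaf $\cO(p\cL)$ generate invertible sheaves $\cO(\mathcal M)$ and $\cO(\mathcal N)$. Let $S$ be the strict transform of $X_0$. We require that $S$, $\mathcal M$, $\mathcal N$ and the exceptional divisors together have simple normal crossings.

Then $\mathcal M\leq\mathcal N$ and $\pi_*\mathcal N=p\cL$, and $S$ is not a component of $\mathcal M$ or $\mathcal N$. The divisor $\mathcal M$ is free, and so is $\mathcal N-k\pi^*K_\cX$ for $k$ large and divisible. For small rational $\epsilon>0$ put
\[
\Theta=\frac mp\mathcal M+\epsilon(\mathcal N-\mathcal M),\qquad
\mathcal F=K_\cY+S+\big\lceil\Theta-\pi^*(K_\cX+X_0)\big\rceil .
\]
The divisor $\Theta-\pi^*(K_\cX+X_0)$ is nef and big over $C$. By Kawamata--Viehweg vanishing, every section of $\mathcal F|_S$ lifts to $\cY$. Since $\pi_*\mathcal F=\lceil\pi_*\Theta\rceil\leq m\cL$, the lift lies in $\mathcal R_m$.

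It remains to check that $g$ is a section of $\mathcal F|_S$. Let $v$ be a prime divisor on $S$, and use a subscript $v$ for the coefficient of a divisor restricted to $S$. We have $\mathcal M_v=-v(V_p)$. By adjunction, the condition to be checked is
\[
\Big(v(g)+a(v)+\frac mp\mathcal M_v\Big)+v(\partial)+\epsilon(\mathcal N_v-\mathcal M_v)>0 .
\]
All three terms are nonnegative. If the last two vanish, then $v$ is centred on $T$ and $\mathcal M_v=\mathcal N_v=0$. In that case $v(g)\geq0$ and $a(v)>0$, so the first term is positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ehr}]
Let $g\in V_m$, and let $g'=y_i\,\partial g/\partial y_i$. Up to sign,
\[
(g'/g)\,d\log y=d\log g\wedge\bigwedge_{k\neq i}d\log y_k .
\]
The right side has at most a simple pole along any $v$. Hence $v(g')+a(v)\geq v(g)$, and Lemma \ref{lem:lift} with $p=m$ gives $g'\in V_m$. So $V_m$ is spanned by monomials.

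Consider the semigroup $\{(u,m):y^u\in V_m\}$. If $y^{ku}\in V_{km}$, then Lemma \ref{lem:lift} with $p=km$ gives $y^u\in V_m$. So the semigroup is saturated in $\ZZ^{\dim X}\times\ZZ$. It is also finitely generated. Indeed $\cX$ is klt and Fano over $C$, so $\bigoplus_m\mathcal R_m$ is a finitely generated algebra by \cite[Corollary 1.3.2]{BCHM}, applied to a small $\QQ$-factorialization. Thus the semigroup is the set of lattice points in the cone over a rational polytope.
\end{proof}

\subsection{The example}
Let $n\geq31$, and choose general $\phi_1,\dots,\phi_7\in\Sym^5\CC^n$. They define a map
\[
\phi:\cO^7\to\Sym^5W_1
\]
on $\Gr(n,2)$, and hence a general section of $\Sym^5W_1\otimes W_2$. Its zero locus $X$ parametrizes a point of $\Gr(n,2)$ together with a two-dimensional subspace of $\ker\phi$. It is smooth of dimension $2n-6$, and
\[
-K_X=(n-30)H_1+H_2
\]
is ample.

\begin{lem}\label{lem:quintic}
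The variety $X$ is irreducible of Picard rank two. It has a line bundle $L$ such that $H^0(X,mL)$ is the space of invariants of degree $2m$ of the binary quintic.
\end{lem}

\begin{proof}
Let $X'$ parametrize a point of $\Gr(n,2)$ together with a hyperplane of $\Sym^5W_1$ that contains the image of $\phi$. By Bertini's theorem it is smooth of dimension $2n-6$. The locus where $\phi$ has corank $k$ has codimension $k(k+1)$ in $\Gr(n,2)$, if it is nonempty. Over it, the fibres of $X$ and $X'$ have dimensions $2(k-1)$ and $k-1$. So $X$ and $X'$ agree over the locus $k=1$, and the loci with $k\geq2$ have codimension $k^2-k$ in $X$ and $k^2-1$ in $X'$. The two varieties are therefore isomorphic in codimension one, and it suffices to treat $X'$.

Let $[x]\in\PP^{2n-1}$ be a linear map $\CC^n\to\CC^2$, and let $[q]\in\PP^5$ be a linear form on $\Sym^5\CC^2$. Consider
\[
Z=\{q(x(\phi_1))=\dots=q(x(\phi_7))=0\}\subset\PP^{2n-1}\times\PP^5 .
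\]
The equations have bidegree $(5,1)$. The open subset $Z^\circ$ where $x$ has rank two is a principal $\PGL_2$-bundle over $X'$, so it is smooth of dimension $2n-3$. Its complement has dimension at most $n+5$.

Thus $Z$ is a complete intersection of ample divisors, and is smooth outside codimension $n-8\geq4$. By Grothendieck's theorems \cite[XI 3.14 and XII 3.6]{SGA}, it is irreducible and locally factorial, with $\Pic Z=\ZZ^2$. Hence $\Pic Z^\circ=\ZZ^2$. The group $\Pic X'$ embeds in this, and contains the classes that descend from $\cO(2,0)$ and $\cO(0,2)$. So it has rank two.

Let $L$ be the descent of $\cO(0,2)$. For $j\geq1$, the bundle $\cO(-5j,2m-j)$ has no cohomology in degrees below $2n-1$. The Koszul complex then gives
\[
H^0(Z^\circ,\cO(0,2m))=H^0(Z,\cO(0,2m))=\CC[q]_{2m}.
\]
Taking $\PGL_2$-invariants proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
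The invariants of the binary quintic have generators in degrees $4,8,12,18$, with one relation in degree $36$ \cite{Spr}. By Lemma \ref{lem:quintic},
\[
h(t)=\sum_{m\geq0}h^0(X,mL)\,t^m=\frac{1+t^9}{(1-t^2)(1-t^4)(1-t^6)} .
\]
Suppose that $X$ has a toric degeneration. By Proposition \ref{prop:ehr}, $h(t)$ counts the lattice points of a rational cone by height. The cone has dimension three, the order of the pole at $t=1$. By Ehrhart--Macdonald--Stanley reciprocity \cite{Sta}, the lattice points in its relative interior are counted by
\[
(-1)^3h(1/t)=t^3h(t)=t^3+\cdots .
\]
So the cone has a lattice point of height three. But the coefficient of $t^3$ in $h(t)$ is zero, since the quintic has no invariant of degree six. This is a contradiction.
\end{proof}

\end{document}
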